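\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem*{introconjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Lg{\mathfrak{g}}
\def\Lb{\mathfrak{b}}
\def\Ln{\mathfrak{n}}
\def\Lk{\mathfrak{k}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cW{\mathcal{W}}
\def\JG{\mathcal{J}_{\infty}G}
\def\cdo{\mathcal{D}_{G}^{\kappa}}
\def\ew{\mathcal{W}_{G}^{\kappa}}
\def\Mod{\text{-}\mathrm{Mod}}
\def\Gr{\mathrm{Gr}}
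\def\Whit{\mathrm{Whit}}
\def\Ne{\mathrm{Ne}}
\def\vac{|0\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}

\title{The fundamental local equivalence for equivariant affine $\mathcal{W}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the arc-integrable modules over the principal equivariant affine $\cW$-algebra $\ew$, for every reductive group $G$ and every level $\kappa$: they are the twisted Whittaker $\mathcal{D}$-modules on the affine Grassmannian. This category is equivalent to the category of representations of the Langlands dual group if and only if the level of each simple factor is irrational or integral. In particular, Simon's conjecture holds for all reductive groups. The main step is an affine Skryabin equivalence for chiral differential operators, valid for every nilpotent element. We deduce it from a Darboux theorem for the completed BRST complex.
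\end{abstract}

\tableofcontents

\section*{Introduction}

We determine the modules over the principal equivariant affine $\cW$-algebra that are integrable for the arc group, with no restriction on the group or on the level. This proves the vertex-algebraic fundamental local equivalence conjectured by Simon \cite{Sim} and gives its exact range of validity.

Let $G$ be a connected complex reductive group with Lie algebra $\Lg$ and Langlands dual $\check G$. Let $\kappa$ be a level, and let $k_1,\dots,k_l\in\C$ be its values on the simple factors of $\Lg$. The vertex algebra $\cdo$ of chiral differential operators on $G$ contains two commuting affine vertex algebras. Its principal Drinfeld--Sokolov reduction with respect to the first one is Arakawa's equivariant $\cW$-algebra $\ew$ \cite{Ara}. We write $\ew\Mod^{\JG}$ for the category of $\ew$-modules on which the second one is integrable for the arc group $\JG$. Each dominant cocharacter $\gamma$ gives a spectral flow twist $\gamma\cdot\cdo$, and hence a $\ew$-module
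$$
\cW_\gamma=H^{2\rho(\gamma)}_{DS}(\gamma\cdot\cdo).
$$

\begin{introconjecture}[\cite{Sim}]
Assume that $\kappa$ is generic, that is, nondegenerate on the center with all $k_i$ irrational. Then there is an equivalence of abelian categories $\ew\Mod^{\JG}\simeq\check G\Mod$ sending $\cW_\gamma$ to the simple module $V_\gamma$ of highest weight $\gamma$.
\end{introconjecture}

Simon proved this for tori and for simple adjoint groups of types $A$ and $D$. Our first result treats all groups and all levels. Let $\Whit_\kappa(\Gr_G)$ be the abelian category of $\kappa$-twisted Iwahori--Whittaker $\mathcal{D}$-modules on the affine Grassmannian, and let $\nabla_\gamma$ be its costandard objects (see \S\ref{sec:orbits}).

\begin{introtheorem}[Theorem \ref{thm:main}]\label{thmA}
For every reductive group $G$ and every level $\kappa$, quantum Hamiltonian reduction induces an equivalence
$$
\Whit_\kappa(\Gr_G)\simeq\ew\Mod^{\JG}
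$$
that sends $\nabla_\gamma$ to $\cW_\gamma$.
\end{introtheorem}

The conjecture follows, in the following sharp form.

\begin{introtheorem}[Theorem \ref{thm:FLE}]\label{thmB}
Let $G$ be any reductive group. If no $k_i$ lies in $\Q\setminus\Z$, there is an equivalence $\ew\Mod^{\JG}\simeq\check G\Mod$ sending $\cW_\gamma$ to $V_\gamma$. If some $k_i$ lies in $\Q\setminus\Z$, the category $\ew\Mod^{\JG}$ is not semisimple.
\end{introtheorem}

Thus the equivalence also holds at the critical level, and no condition on the center is needed. At the remaining levels, $\check G\Mod$ is replaced by a Kazhdan--Lusztig category of $\check G$, provided the denominators are prime to the bad primes (Corollary \ref{cor:KL}).

Both theorems rest on a statement about an arbitrary nilpotent element $f$ and its reduction functor $H_f$. For each irrational $s>1$ we attach to $f$ a pro-unipotent subgroup $K_s$ of the loop group and a character $\psi$ of $K_s$.

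\begin{introtheorem}[Theorem \ref{thm:skryabin}]\label{thmC}
Let $f$ be any nilpotent element, $\kappa$ any level, and $V$ either $V^\kappa(\Lg)$ or $\cdo$. Up to a cohomological shift, $H_f$ is an equivalence from the category of $(K_s,\psi)$-integrable $V$-modules onto a Serre subcategory of $H_f(V)\Mod$. Every $H_f(V)$-module is a union of submodules belonging to these subcategories.
\end{introtheorem}

Let us place these results among earlier ones. The fundamental local equivalence was conjectured by Gaitsgory and Lurie as a statement about Whittaker $\mathcal{D}$-modules. In that form it is due to Frenkel, Gaitsgory and Vilonen at integral levels \cite{FGV}, to Gaitsgory at irrational levels \cite{Gai}, and to Campbell, Dhillon and Raskin at good levels \cite{CDR}. Arkhipov and Gaitsgory \cite{AG} identified $\mathcal{D}$-modules on $\Gr_G$ with modules over $\cdo$. What Simon's conjecture requires in addition is that every $\ew$-module come from a $\cdo$-module, and this is what Theorem \ref{thmC} provides.

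For $f$ principal and $V=V^\kappa(\Lg)$, Theorem \ref{thmC} is a variant of the abelian part of Raskin's affine Skryabin theorem \cite{Ras}, as refined by Dhillon and Raskin \cite{DR}. The idea of replacing the loop group of a unipotent radical by compact open subgroups is taken from \cite{Ras}. Our subgroups are Moy--Prasad subgroups \cite{MP}, of the kind used for degenerate Whittaker models by M\oe glin and Waldspurger \cite{MW}. An affine Skryabin theorem for general $f$ is asked for in \cite[\S8.1]{Sim}. Simon's own proof in types $A$ and $D$ goes through the Goddard--Kent--Olive coset construction. So does the recent work of Creutzig, Dhillon and Nakatsuka \cite{CDN} on a different category, the Kazhdan--Lusztig category of simply laced $\cW$-algebras.

Our method is a chiral version of Losev's proof of the finite Skryabin equivalence \cite{Los}. In Section \ref{sec:decomposition} we complete the BRST complex at the point $\psi$. We show that the completion splits into the reduced vertex algebra and a contractible $\beta\gamma bc$-system. In Section \ref{sec:skryabin} we single out the modules on which the completion acts, and Theorem \ref{thmC} then follows from the Stone--von Neumann theorem. Section \ref{sec:principal} shows that for principal $f$ a single value of $s$ accounts for all integrable modules, which gives Theorem \ref{thmA}. Section \ref{sec:FLE} proves Theorem \ref{thmB}, and Section \ref{sec:further} lists what remains open.

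\section{Conventions and notations}

We work over $\C$. Modules over vertex algebras are not assumed to carry a conformal grading. Brackets of odd elements are superbrackets.

\subsection{Reductive groups}

Fix a maximal torus $T$, opposite Borel subgroups $B,B_-$ containing it, and the unipotent radical $N$ of $B$. Let $X_*(T)_+$ be the set of dominant cocharacters, and let $\rho$ and $\check\rho$ be the half sums of the positive roots and coroots. Fix a nondegenerate invariant form $(\cdot|\cdot)$ on $\Lg$ for which the long roots of each simple factor $\Lg_i$ have square length $2$. The numbers $k_i$ are defined by $\kappa|_{\Lg_i}=k_i(\cdot|\cdot)$. We write $LG$ for the loop group, $L\Lg=\Lg((t))$, and $\Gr_G=LG/\JG$.

\subsection{Chiral differential operators}

We follow \cite[\S2]{Sim}. As a vector space, $\cdo=V^\kappa(\Lg)\otimes\cO_{\JG}$. It is generated by the currents $y\in\Lg$ and the functions $\varphi\in\cO_G$, with
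$$
[y_\lambda y']=[y,y']+\kappa(y,y')\lambda,\qquad [y_\lambda\varphi]=y_L(\varphi),\qquad[\varphi_\lambda\varphi']=0 .
$$
Here $y_L$ is the left-invariant vector field. There is also an embedding $\pi_R$ of $V^{\kappa^*}(\Lg)$ commuting with these currents, where $\kappa+\kappa^*$ is minus the Killing form. A superscript $\JG$ on a category of modules means that the action of $\Lg[[t]]$ through $\pi_R$ integrates to $\JG$.

For $\gamma\in X_*(T)$, the module $\gamma\cdot\cdo$ is the adjoint module twisted as follows. The field of a root vector or of a function of weight $\mu$ is multiplied by $z^{-\mu(\gamma)}$, and the field of a Cartan element $h$ is shifted by $-\kappa(\gamma,h)z^{-1}$.

\subsection{Reminders on quantum Hamiltonian reduction}\label{sec:BRST}

Let $(e,2x,f)$ be an $\mathfrak{sl}_2$-triple and $\Lg=\bigoplus_{j\in\frac12\Z}\Lg_j$ the grading by $\ad x$. Put
$$
\psi(y)=-(f|y),\qquad \bar y=y-\psi(y)\vac\in V^\kappa(\Lg).
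$$
Choose a basis $e_\alpha\in\Lg_{j_\alpha}$ of $\Ln=\Lg_{>0}$, with structure constants $c_{\alpha\beta}^{\delta}$. Let $\Lambda$ be the vertex superalgebra generated by odd fields $b_\alpha,c^\alpha$ of charges $-1,1$, with $[{b_\alpha}_\lambda c^\beta]=\delta_{\alpha,\beta}$. Let $\Ne$ be generated by even fields $\Phi_\alpha$, for $j_\alpha=\frac12$, with $[{\Phi_\alpha}_\lambda\Phi_\beta]=(f|[e_\alpha,e_\beta])$. We set $\Phi_\alpha=0$ for the other $\alpha$.

The reduction $H^*_f(M)$ of a $V^\kappa(\Lg)$-module $M$ is the cohomology of $C(M)=M\otimes\Ne\otimes\Lambda$, graded by charge, for the differential $d=Q_{(0)}$, where
$$
Q=\sum_\alpha(\bar e_\alpha+\Phi_\alpha)c^\alpha-\tfrac12\sum_{\alpha,\beta,\delta}c_{\alpha\beta}^{\delta}\,b_\delta c^\alpha c^\beta .
$$
Put $\cW^\kappa_{G,f}=H^*_f(\cdo)$. When $f$ is principal we take $x=\check\rho$ and $\Ln=\mathrm{Lie}(N)$, and we write $H^*_{DS}$ and $\ew$.

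Let $A=C(V^\kappa(\Lg))$. We use the following result, which for reductive $\Lg$ is obtained factor by factor.

\begin{proposition}[{\cite[\S4]{KW}}]\label{prop:KW}
There are fields $J^y$, for $y\in\Lg_{\le0}$, each equal to $y$ plus a bilinear expression in $b$ and $c$, with the following properties. The $J^y,\Phi_\alpha,c^\alpha$ freely generate a $d$-stable subalgebra $A_-$. The $b_\alpha,db_\alpha$ freely generate a $d$-stable subalgebra $A_+$ with cohomology $\C$. The normally ordered product $A_+\otimes A_-\to A$ is an isomorphism of complexes.
\end{proposition}

\section{A decomposition of the BRST complex}\label{sec:decomposition}

In this section and the next, $f$ and $\kappa$ are arbitrary and $V$ is $V^\kappa(\Lg)$ or $\cdo$. Write $V=V^\kappa(\Lg)\otimes\cO$, with $\cO=\C$ or $\cO_{\JG}$, and put $C=C(V)$. In the second case, fix a finite dimensional subspace $R\subset\cO_G$ that is stable under all $y_L$ and generates the algebra $\cO_G$. In the first case let $R=0$.

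\subsection{The filtration}

Let $E\subset A$ be the span of the $\bar y$, $\Phi_\alpha$, $b_\alpha$ and $c^\alpha$. We grade $C$ by the \emph{weight} $\Delta$, where
$$
\Delta(\bar y)=1-j\ \ (y\in\Lg_j),\qquad \Delta(b_\alpha)=1-j_\alpha,\qquad \Delta(c^\alpha)=j_\alpha,\qquad\Delta(\Phi_\alpha)=\tfrac12,
$$
and $\Delta(\varphi)=-j$ if $x_L(\varphi)=j\varphi$. The product $a_{(n)}a'$ has weight $\Delta(a)+\Delta(a')-n-1$.

Consider a monomial $a^1_{(-n_1-1)}\cdots a^k_{(-n_k-1)}\vac$ with $n_i\ge0$ and each $a^i$ in $E$ or in $R$. Its \emph{size} is the number of $a^i$ in $R$. Its \emph{degree} is $\sum n_i$ plus half the number of $a^i$ in $E$. For $p\in\frac12\Z$, let $F^pC^{\le r}_\Delta$ be the span of the monomials of weight $\Delta$, size at most $r$ and degree at least $p$. Note that $F^0$ is everything. Let $\cO^{\le r}\subset\cO$ be the span of the monomials in $R$ alone of size at most $r$.

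For $u,u'\in E$, the element $u_{(0)}u'$ lies in $E\oplus\C\vac$. Let $\omega(u,u')$ be its scalar component. Thus $\omega(\bar y,\bar y')=\psi([y,y'])$, and the kernel of $\omega$ is the centralizer $\Lg^f\subset\Lg_{\le0}$. For a subspace $U\subset E$, let $\cS(U)$ be the vertex superalgebra freely generated by $U$ with $[u_\lambda u']=\omega(u,u')$.

\begin{lemma}\label{lem:filtration}
If $a\in F^pC^{\le r}$ and $a'\in F^{p'}C^{\le r'}$, then $a_{(n)}a'\in F^{p+p'-n-1}C^{\le r+r'}$. The filtration $F$ is separated and each $C^{\le r}_\Delta/F^p$ is finite dimensional. Moreover $\gr C^{\le r}=\cS(E)\otimes\cO^{\le r}$, and $\cO$ is central in $\gr C$.
\end{lemma}

\begin{proof}
Give the mode $a_{(n)}$ the degree $\frac12-n-1$ if $a\in E$, and $-n-1$ if $a\in R$. The commutator of two such modes is a combination of such modes and of scalars, and it does not increase the size. Each of its terms has degree at least the sum of the two degrees, with equality only for the scalar $\omega(u,u')\delta_{m+n,-1}$ in $[u_{(m)},u'_{(n)}]$. By reordering, a mode of a generator therefore shifts $F$ by at least its degree. The first assertion follows by expanding the modes of a monomial. The others follow from the Poincar\'e--Birkhoff--Witt theorem, which identifies $C^{\le r}$ with $\Sym(E[\partial])\otimes\cO^{\le r}$.
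\end{proof}

Since $Q\in F^1C^{\le0}_1$, the differential preserves each $F^pC^{\le r}_\Delta$. On $\gr C$ it kills $\cO$ and acts linearly on $E$, by
$$
b_\alpha\mapsto\bar e_\alpha+\Phi_\alpha,\qquad u\mapsto\pm\sum_\alpha\omega(\bar e_\alpha+\Phi_\alpha,u)\,c^\alpha\ \ (u\text{ even}),\qquad c^\alpha\mapsto0 .
$$
Let $U\subset E$ be the span of the $\bar y$ with $y\in[e,\Lg]$ and of all $\Phi_\alpha,b_\alpha,c^\alpha$. Then $E=U\oplus\Lg^f$ as complexes, since $\Ln\subset[e,\Lg]$, and $\omega$ is nondegenerate on $U$. The complex $U$ is acyclic. Indeed, its first differential is injective, its second is the transpose of the first, and its even part has dimension $2\dim\Ln$. We obtain
\begin{equation}\label{eq:gr}
\gr C^{\le r}=\cS(U)\otimes\Sym(\Lg^f[\partial])\otimes\cO^{\le r},\qquad H^*(\cS(U))=\C .
\end{equation}

Let $\widehat C^{\le r}_\Delta$ be the completion of $C^{\le r}_\Delta$ for $F$, and put $\widehat C=\bigoplus_\Delta\bigcup_r\widehat C^{\le r}_\Delta$. Put $\widehat A=\widehat C^{\le0}$. The products and the differential extend by continuity. In $\widehat C$ the products $a_{(n)}a'$ need not vanish for large $n$. The Borcherds identity nevertheless holds with convergent sums, because $a_{(-n-1)}$ maps everything into $F^n$.

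\subsection{Darboux coordinates}

\begin{proposition}\label{prop:darboux}
The inclusion $U\subset E=\gr^{1/2}A$ lifts to a map of complexes $\sigma:U\to F^{1/2}\widehat A$, preserving weight and charge, such that
$$
\sigma(u)_{(n)}\sigma(u')=\delta_{n,0}\,\omega(u,u')\vac\qquad(n\ge0).
$$
\end{proposition}

\begin{proof}
Since $U$ is contractible, maps of complexes out of $U$ lift along surjections. So we may start from some homogeneous lift $\sigma:U\to F^{1/2}A$ that commutes with $d$. Filter $A[\lambda]$ by giving $\lambda$ degree $1$. The error
$$
\varepsilon(u,u')=[\sigma(u)_\lambda\sigma(u')]-\omega(u,u')
$$
takes values in $F^q(A[\lambda])$ for some $q\ge\frac12$. We show how to replace $q$ by $q+\frac12$.

Let $\bar\varepsilon$ be the symbol of $\varepsilon$ in degree $q$. By skew-symmetry and the Jacobi identity, it is a $2$-cocycle of the abelian Lie conformal superalgebra $\C[\partial]\otimes U$ with coefficients in $\gr A$. The complex of such cochains is $\Omega/\partial\Omega$, where $\Omega$ is the Chevalley complex of the abelian Lie superalgebra spanned by the modes $u_{(n)}$ with $n\ge0$ \cite{BKV}. By \eqref{eq:gr} and the nondegeneracy of $\omega$, these modes act on $\gr A$ as a basis of the constant vector fields in the variables $\partial^nu$. Hence $\Omega$ is the polynomial de Rham complex in these variables, with coefficients in $\Sym(\Lg^f[\partial])$. In other words, $\Omega/\partial\Omega$ is a variational complex, as in \cite{DSK}.

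Contraction $\iota$ with the Euler vector field commutes with $\partial$. Its bracket with the de Rham differential is the total degree in the variables and their differentials, which is invertible on forms of positive degree. Dividing $\iota\bar\varepsilon$ by this total degree, we obtain $\eta:U\to\gr^{q+1/2}A$ with
$$
[u_\lambda\,\eta(u')]+[\eta(u)_\lambda\,u']=\bar\varepsilon(u,u').
$$
The Euler field is invariant under the gradings and under $d$, which acts linearly on $U$. Since $\bar\varepsilon$ is homogeneous and $d$-invariant, $\eta$ is a homogeneous map of complexes.

Lift $\eta$ to a homogeneous map of complexes $U\to F^{q+1/2}A$ and subtract it from $\sigma$. The new error lies in $F^{q+1/2}$, because the term quadratic in $\eta$ lies in $F^{2q}$. The successive corrections converge in $\widehat A$.
\end{proof}

\subsection{The commutant}

Let $P\subset\widehat C$ be the joint kernel of the operators $\sigma(u)_{(n)}$, for $u\in U$ and $n\ge0$. It inherits the weight and the two filtrations.

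\begin{theorem}\label{thm:decomposition}
\begin{enumerate}
\item We have $\gr P^{\le r}=\Sym(\Lg^f[\partial])\otimes\cO^{\le r}$. The space $P$ is a vertex algebra of charge $0$ on which $d$ vanishes.
\item The map $\cS(U)\otimes P\to\widehat C$ defined by $\sigma$ respects all products and induces the isomorphism \eqref{eq:gr} on associated graded spaces.
\item The maps $P\to H^*(\widehat C)\leftarrow H^*(C)$ are isomorphisms. Thus $P\simeq H^*_f(V)$ as vertex algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose dual bases $u_i,u^i$ of $U$, so that $[\sigma(u_i)_{(n)},\sigma(u^j)_{(-n-1)}]=\delta_{i,j}$. The sum
$$
\mathcal N=\sum_{n\ge0}\sum_i\sigma(u^i)_{(-n-1)}\sigma(u_i)_{(n)}
$$
converges and preserves each $F^p\widehat C^{\le r}_\Delta$. On the associated graded space it counts the factors from $U[\partial]$. So its eigenvalues on the finite dimensional quotients $\widehat C^{\le r}_\Delta/F^p$ are nonnegative integers. For $n\ge0$, the operator $\sigma(u)_{(n)}$ lowers generalized eigenvalues by $1$. It follows that $P^{\le r}_\Delta$ is the inverse limit of the generalized kernels of $\mathcal N$ on these quotients. This gives the formula for $\gr P^{\le r}$.

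The weights of $\Lg^f$ are at least $1$, so $P^{\le r}$ has finite dimensional weight spaces and its weights are bounded below. By the commutator formula, $P$ is closed under all products and commutes with $\sigma(U)$. Hence $P$ is a vertex algebra and (2) holds. Since $\sigma$ commutes with $d$, the differential preserves $P$. As $P$ has charge $0$, it vanishes there.

A filtered map of complete complexes that is a quasi-isomorphism on associated graded spaces is a quasi-isomorphism. By \eqref{eq:gr}, this applies to $P^{\le r}_\Delta\to\widehat C^{\le r}_\Delta$.

Finally, let $C_-^{\le r}$ be the span of the products of $A_-$ with $\cO^{\le r}$. It is $d$-stable because $d\varphi=\sum_\alpha c^\alpha\,(e_\alpha)_L(\varphi)$. By Proposition \ref{prop:KW} and the Poincar\'e--Birkhoff--Witt theorem, $C^{\le r}=A_+\otimes C_-^{\le r}$ as complexes. So $C^{\le r}_-\to C^{\le r}$ is a quasi-isomorphism. The generators of $A_-$ have positive weight, so each weight space of $C_-^{\le r}$ is finite dimensional, and hence complete. The symbols of these generators span a subcomplex of $E$ with an acyclic complement, namely the span of the symbols of the $b_\alpha$ and $db_\alpha$. Therefore $C_-^{\le r}\to\widehat C^{\le r}$ is a quasi-isomorphism too. This proves (3).
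\end{proof}

We identify $P$ with $H_f(V)=H^0_f(V)$. Lift a homogeneous basis of $\Lg^f$ to elements $W^i\in F^{1/2}P^{\le0}$, of weights $\Delta_i\ge1$. These are strong generators of the $\cW$-algebra $H_f(V^\kappa(\Lg))=P^{\le0}$.

\section{The affine Skryabin equivalence}\label{sec:skryabin}

Fix an irrational number $s>1$. Let $\Lk_s\subset L\Lg$ be the closed span of the $yt^m$ with
$$
y\in\Lg_j,\qquad m+sj>\tfrac{s-1}{2}.
$$
It is the Lie algebra of a pro-unipotent subgroup $K_s\subset LG$. The Kac--Moody cocycle vanishes on $\Lk_s$. The formula $\psi(yt^m)=\psi(y)\delta_{m,-1}$ defines a character of $\Lk_s$, since it is supported where $m+sj=s-1$.

Let $V\Mod^{K_s,\psi}$ be the category of $V$-modules on which the action of $\Lk_s$, twisted by $-\psi$, integrates to $K_s$. Equivalently, each vector is killed by all sufficiently long products of the operators $\bar y_{(m)}$ with $yt^m\in\Lk_s$. Let $n_s$ be the number of pairs $(\alpha,m)$ with $m<0$ and $e_\alpha t^m\in\Lk_s$.

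\subsection{Tame modules}

Let $Y$ be one of $C$, $P$ and $\cS(U)\otimes P$, with its weight and its two filtrations. Each comes with a finite set of homogeneous \emph{generators}:
\begin{itemize}
\item for $C$, bases of $E$ and of $R$;
\item for $P$, the $W^i$ and lifts to $P^{\le1}$ of a basis of $R$;
\item for $\cS(U)\otimes P$, the generators of $P$ and a basis of $U$.
\end{itemize}
Generators coming from $R$ have size $1$ and degree $0$. The others have size $0$ and degree $\frac12$. In all three cases $F^pY^{\le r}_\Delta$ is spanned by the monomials in the generators of weight $\Delta$, size at most $r$ and degree at least $p$. For $P$ this follows from Theorem \ref{thm:decomposition}(1), as $P^{\le r}_\Delta$ is finite dimensional.

For $a\in F^pY^{\le r}_\Delta$, we assign to the mode $a_{(n)}$ the size $r$ and the \emph{order}
$$
(s-1)p-s\Delta+n+1 .
$$
A \emph{word} is a product of modes. Its order and its size are the sums of those of its factors. On any given vector, $a_{(n)}$ expands as a finite sum of words in the generators, of no smaller order and no larger size.

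A generator of size $0$ and weight $\Delta$ has $n$-th mode of order
\begin{equation}\label{eq:order}
n+\tfrac12-s(\Delta-\tfrac12).
\end{equation}
This is never zero. We call such a mode \emph{positive} or \emph{negative} according to its sign. In particular, $\bar y_{(m)}$ is positive exactly when $yt^m\in\Lk_s$.

\begin{definition}
A vector $v$ of a $Y$-module is \emph{$s$-tame} if there is $c\ge0$ such that every word of size $r$ and order greater than $c(1+r)$ kills $v$. A module is $s$-tame if all its vectors are.
\end{definition}

It suffices to test words in the generators. The $s$-tame vectors form a submodule, since applying a mode to $v$ only changes the constant $c$.

\begin{lemma}\label{lem:tame}
\begin{enumerate}
\item If $Xv$ is $s$-tame for every positive mode $X$, then $v$ is $s$-tame.
\item A $Y$-module is $s$-tame if and only if each vector is killed by all sufficiently long products of positive modes.
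\item The $s$-tame modules are closed under subquotients, extensions and direct sums.
\item Every vector of a $P$-module is $s$-tame for all large $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first attach a \emph{height} in $\frac12\Z_{>0}$ to each generator. The generators of $C$ and of $\cS(U)$ have height $1$. A generator of $P$ of weight $\Delta$ and size $r$ has height $\Delta+Kr$, where the integer $K$ is large enough to make all heights positive. The height of a word in the generators is the sum of the heights of its factors.

On any given vector, the commutator of two modes of generators is a finite sum of words of smaller height, no larger size and no smaller order. For the size and the order, this follows from Lemma \ref{lem:filtration} and the commutator formula. For the height it is clear in $C$ and $\cS(U)$, where the commutators are linear. In $P$ it holds because $a_{(j)}a'$ has weight at most $\Delta(a)+\Delta(a')-1$ for $j\ge0$.

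We prove (1). Only finitely many positive modes $X$ have $Xv\ne0$. We can therefore choose $c\ge0$ with two properties. First, every mode of order greater than $c$ of a generator of size $1$ kills $v$. Second, every word of size $r$ and order greater than $c(1+r)$ that ends with a positive mode kills $v$.

Now take any word in the generators of size $r$ and order greater than $c(1+r)$. It contains a positive mode, or a mode of size $1$ and order greater than $c$. Move this mode to the right end. The resulting word kills $v$, and the commutator terms kill $v$ by induction on the height. This proves (1).

The orders of the positive modes are bounded below by a positive constant, which gives one direction of (2). The other follows from (1), by induction on the length of the products that kill $v$. Assertion (3) follows from (2), since only finitely many products of positive modes of a given length are nonzero on a given vector. Finally, if $v$ lies in a $P$-module and $s$ is large, every positive mode kills $v$, by \eqref{eq:order} and $\Delta_i\ge1$. So (4) follows from (1).
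\end{proof}

\begin{lemma}\label{lem:complete}
The action of $C$, or of $\cS(U)\otimes P$, on an $s$-tame module extends by continuity to $\widehat C$. This identifies the categories of $s$-tame modules over $C$ and over $\cS(U)\otimes P$.
\end{lemma}

\begin{proof}
Let $Y$ be either algebra. By Theorem \ref{thm:decomposition}(2), $F^pY^{\le r}_\Delta$ is dense in $F^p\widehat C^{\le r}_\Delta$ and carries the induced filtration. Since $s>1$, the order of $a_{(n)}$ tends to infinity with $p$ when $\Delta,r,n$ are fixed. So if $a^k\to a$ and $v$ is $s$-tame, the sequence $a^k_{(n)}v$ is eventually constant. Call its limit $a_{(n)}v$. Words in these operators satisfy the same vanishing condition as words in $Y$.

To pass to the limit in the Borcherds identity, we need its sums over $j$ to be finite uniformly in $k$. This is clear for the terms ending with $a_{(m+j)}v$ or $a'_{(m+j)}v$. The other terms are of the form $(a_{(n+j)}a')_{(m-j)}v$. The element $a_{(n+j)}a'$ lies in $F^0$ and its weight is a constant minus $j$. Hence this mode has order $(s-1)j$ plus a constant, and it kills $v$ for large $j$.

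Restricting to the other algebra gives an $s$-tame module over it. The two constructions are mutually inverse by continuity.
\end{proof}

\subsection{The equivalence}

Let $H_f(V)\Mod^s$ be the category of $s$-tame $P$-modules. By Lemma \ref{lem:tame}, it consists of the modules in which each vector is killed by all sufficiently long products of the modes $W^i_{(n)}$ with $n+\frac12>s(\Delta_i-\frac12)$.

\begin{theorem}\label{thm:skryabin}
For $M\in V\Mod^{K_s,\psi}$ we have $H^i_f(M)=0$ if $i\ne-n_s$. The functor
$$
\Psi_s=H_f^{-n_s}:V\Mod^{K_s,\psi}\longrightarrow H_f(V)\Mod^s
$$
is an equivalence. Its target is a Serre subcategory of $H_f(V)\Mod$ closed under direct sums, and every $H_f(V)$-module is the sum over $s$ of its largest $s$-tame submodules. If $V=\cdo$, then $M$ is $\JG$-integrable if and only if $\Psi_s(M)$ is.
\end{theorem}

\begin{proof}
The assertions about the target are parts (3) and (4) of Lemma \ref{lem:tame}.

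Let $\mathcal M$ be an $s$-tame $C$-module, $\Z$-graded by charge, with parity given by the charge. By Lemma \ref{lem:complete} it carries actions of two free field algebras, $\Ne\otimes\Lambda$ and $\cS(U)$. In each of them $\omega$ is nondegenerate and pairs the weights $\Delta$ and $1-\Delta$. By \eqref{eq:order}, the positive modes therefore span a Lagrangian subspace of the space of modes, dual to the span of the negative ones. They act locally nilpotently.

Let $\mathcal M_1$ and $\mathcal M_2$ be the joint kernels of the positive modes of $\Ne\otimes\Lambda$ and of $\cS(U)$, respectively. The algebraic Stone--von Neumann theorem gives
\begin{equation}\label{eq:SvN}
\cF_1\otimes\mathcal M_1\simeq\mathcal M\simeq\cF_2\otimes\mathcal M_2 ,
\end{equation}
where $\cF_1,\cF_2$ are the Fock modules freely generated by the negative modes. Here $\mathcal M_1$ is a $V$-module and $\mathcal M_2$ is a $P$-module. By Lemma \ref{lem:tame}(2), $\mathcal M\mapsto\mathcal M_1$ is an equivalence onto the graded objects of $V\Mod^{K_s,\psi}$. Likewise $\mathcal M\mapsto\mathcal M_2$ is an equivalence onto the graded objects of $H_f(V)\Mod^s$.

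These equivalences match the charges. Indeed, all long products of positive modes of the two families kill a given vector, so every nonzero $\mathcal M$ contains a nonzero homogeneous vector of $\mathcal M_1\cap\mathcal M_2$. Apply this to the submodules generated by the homogeneous components of $\mathcal M_1$ or of $\mathcal M_2$. We find that $\mathcal M_1$ is concentrated in charge $k$ if and only if $\mathcal M_2$ is.

As a module over itself, $\Ne\otimes\Lambda$ is isomorphic to $\cF_1$. Its generating vector is obtained by applying to $\vac$ the $n_s$ positive modes $(b_\alpha)_{(m)}$ with $m<0$, so it has charge $-n_s$. Thus $C(M)_1\simeq M$ lies in charge $-n_s$, and $M\mapsto C(M)_2$ is an equivalence from $V\Mod^{K_s,\psi}$ to $H_f(V)\Mod^s$.

It remains to compare $C(M)_2$ with the cohomology. We have $[d,\sigma(u)_{(n)}]=\sigma(du)_{(n)}$, and $d$ preserves weights. So $d$ preserves $C(M)_2$, and it vanishes there because this space has a single charge. The negative modes of $U$ span an acyclic complex, and $\cF_2$ is its symmetric algebra. Hence $H^*_f(M)=C(M)_2$ by \eqref{eq:SvN}. A cocycle of $C$ differs from the corresponding element of $P$ by an element of $d\widehat C$, so the two act in the same way on the cohomology.

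Finally, let $V=\cdo$. The image of $\pi_R$ commutes with $A$, hence with $\sigma(U)$, so it lies in $P$. In \eqref{eq:SvN} it therefore acts only on $\mathcal M_1$ on the left and only on $\mathcal M_2$ on the right. This gives the last assertion.
\end{proof}

\subsection{Modules over equivariant $\cW$-algebras}

We use the following theorem. We identify $\JG\backslash LG$ with $\Gr_G$ by inversion.

\begin{theorem}[{\cite[Appendix]{AG}}; see also {\cite[\S21]{FG}}]\label{thm:AG}
Taking global sections of the pullback to $LG$ is an equivalence from the abelian category of $\kappa$-twisted $\mathcal{D}$-modules on $\Gr_G$ to $\cdo\Mod^{\JG}$. It sends the $\delta$-module at the base point to $\cdo$. It is compatible with the action of $LG$, whose Lie algebra acts through the currents of $V^\kappa(\Lg)$. In particular, $(K_s,\psi)$-equivariant $\mathcal{D}$-modules correspond to the objects that lie in $\cdo\Mod^{K_s,\psi}$.
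\end{theorem}

Under this equivalence $\gamma\cdot\cdo$ is the $\delta$-module at $t^\gamma$. Let $\mathcal A_s$ be the category of $\kappa$-twisted $(K_s,\psi)$-equivariant $\mathcal{D}$-modules on $\Gr_G$. Theorems \ref{thm:skryabin} and \ref{thm:AG} give the following.

\begin{corollary}\label{cor:anyf}
For every $f$ and $\kappa$, the functor $\Psi_s$ is an equivalence from $\mathcal A_s$ to the category of $s$-tame objects of $\cW^\kappa_{G,f}\Mod^{\JG}$. Every object of $\cW^\kappa_{G,f}\Mod^{\JG}$ is a sum of submodules of this form.
\end{corollary}

\section{The case of a principal nilpotent element}\label{sec:principal}

From now on $f$ is principal.

\subsection{Whittaker $\mathcal{D}$-modules on the affine Grassmannian}\label{sec:orbits}

Each connected component of $(\Gr_G)_{\mathrm{red}}$ is a product of components of the affine Grassmannians of the adjoint simple factors of $G$. Up to a sign that will play no role, the twisting on it is $\bigotimes_i\cL_i^{k_i}$, where $\cL_i$ is the ample generator of the Picard group of the $i$-th factor. The group $K_s$ acts on $\cL_i$, and a unipotent stabilizer acts trivially on a fiber. So the twisting is equivariantly trivial on each $K_s$-orbit.

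An orbit is called \emph{relevant} if $\psi$ vanishes on the stabilizer of one of its points. Put $U_s=K_s\cap LN$. The following is the usual orbit computation (compare \cite{FGV,Ras}).

\begin{lemma}\label{lem:orbits}
The relevant $K_s$-orbits in $\Gr_G$ are the $O_\gamma=K_st^\gamma$ with $\gamma\in X_*(T)_+$. They are pairwise distinct, and $O_\gamma=U_st^\gamma$ is an affine space of dimension $n_s+2\rho(\gamma)$.
\end{lemma}

\begin{proof}
Give $yt^m$, for $y\in\Lg_j$, the valuation $m+sj$. Then $f$ has valuation $-s$. The orthogonal $\Lk_s^\perp$ for the residue pairing consists of the elements of valuation greater than $-\frac{s+1}2$. The orbit of $g\JG$ is relevant if and only if $\Ad_g\Lg[[t]]$ contains an element $\xi$ of $f+\Lk_s^\perp$.

Suppose that it does. If the component of $\xi-f$ in $L\Lg_{<0}$ has valuation $v$, write it as $[f,k]$ with $k$ of valuation $v+s$. Then $k\in\Lk_s$, and conjugating by $\exp k$ increases $v$ by at least $\frac{s-1}2$. Iterating, and moving $g$ within its orbit, we may assume that $\xi$ belongs to
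$$
\Xi=f+(L\Lb\cap\Lk_s^\perp).
$$
Write $g\JG=ut^\gamma\JG$ with $u\in LN$. Then $\Ad_{u^{-1}}\xi$ lies in $(f+L\Lb)\cap\Ad_{t^\gamma}\Lg[[t]]$. Its component $f$ forces $\gamma$ to be dominant, and then $\Ad_{u^{-1}}\xi\in f+\Lb[[t]]\subset\Xi$.

We claim that $u\in U_s$. The group $U_s$ preserves $\Xi$. Suppose that $u\in U_s\exp(\nu_j+\nu_{j+1}+\cdots)$ with $\nu_i\in L\Lg_i$. The exponential maps one element of $\Xi$ to another. Comparing components in $L\Lg_{j-1}$ gives $[\nu_j,f]\in\Lk_s^\perp$. Since $\ad f$ is injective on $\Lg_j$, we get $\nu_j\in\Lk_s$. The claim follows by induction on $j$.

Conversely, if $\gamma$ is dominant then $f\in\Ad_{t^\gamma}\Lg[[t]]$, so $O_\gamma$ is relevant. We have $K_s=U_s(K_s\cap LB_-)$ and the second factor fixes $t^\gamma$. So $O_\gamma=U_st^\gamma$, and distinct $\gamma$ give orbits lying in distinct $LN$-orbits. The dimension of $O_\gamma$ is the number of $e_\alpha t^m\in\Lk_s$ with $m<\alpha(\gamma)$.
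\end{proof}

Let $\cE_\gamma$ be the rank one $(K_s,\psi)$-equivariant twisted $\mathcal{D}$-module on $O_\gamma$. The inclusion $j$ of $O_\gamma$ is affine, so
$$
\Delta^s_\gamma=j_!\cE_\gamma,\qquad\nabla^s_\gamma=j_*\cE_\gamma
$$
are objects of $\mathcal A_s$. The image $L^s_\gamma$ of the canonical map between them is simple. It is the head of the first and the socle of the second.

An equivariant module vanishes on any smooth stable subvariety over which the stabilizers form a smooth family with $\psi$ nonzero on each member. Indeed, a local section of their Lie algebras on which $\psi=1$ acts both invertibly and locally nilpotently. A finite dimensional stable closed subvariety contains only finitely many $O_\gamma$. By induction on the support, every object of $\mathcal A_s$ is therefore a union of subobjects of finite length with composition factors among the $L^s_\gamma$.

Fix an irrational $s_0>1$ such that $(s_0-1)|j-\frac12|<1$ whenever $\Lg_j\ne0$. Then $K_{s_0}=t^{-\check\rho}I_ut^{\check\rho}$, where $I_u\subset\JG$ is the preimage of $N$. Thus
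$$
\Whit_\kappa(\Gr_G):=\mathcal A_{s_0}
$$
is the Iwahori--Whittaker, or baby Whittaker, category \cite{ABBGM,Ras,CDR}. We omit the superscript $s_0$ on its objects.

\subsection{Spectral flow and costandard objects}

\begin{proposition}\label{prop:average}
Let $\gamma\in X_*(T)_+$. The reduction $H^*_{DS}(\gamma\cdot\cdo)$ is concentrated in degree $2\rho(\gamma)$, and $\Psi_s(\nabla^s_\gamma)\simeq\cW_\gamma$ as $\ew$-modules for every $s$.
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_n$ be the root vectors $e_\alpha t^m\in\Lk_s$ with $m<\alpha(\gamma)$, listed so that the height of $\alpha$ does not increase. Here $n=n_s+2\rho(\gamma)$. Let $U^0$ be the stabilizer of $t^\gamma$ in $U_s$ and put $U^i=\exp(\C y_i)U^{i-1}$. These are subgroups, with $U^n=U_s$, and the action maps $\mathbb A^1\times U^{i-1}t^\gamma$ isomorphically onto $U^it^\gamma$.

Let $M_i$ be the $*$-direct image of the rank one $(U^i,\psi)$-equivariant module on $U^it^\gamma$, viewed as a $\cdo$-module. Then $M_0=\gamma\cdot\cdo$ and $M_n=\nabla^s_\gamma$. By Theorem \ref{thm:skryabin}, it suffices to prove that for all $k$
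\begin{equation}\label{eq:shift}
H^k_{DS}(M_i)\simeq H^{k+1}_{DS}(M_{i-1})\quad\text{as $\ew$-modules.}
\end{equation}

Put $y=y_i=e_\alpha t^m$ and $M=M_{i-1}$. The module $M_i$ is the direct image, under the action map $\mathbb A^1\times\Gr_G\to\Gr_G$, of the product of an exponential module with $M$. Computing it by the de Rham complex of $\mathbb A^1$ gives an exact sequence of $\cdo$-modules
\begin{equation}\label{eq:SES}
0\longrightarrow M^\tau\overset{D}{\longrightarrow}M^\tau\longrightarrow M_i\longrightarrow0,\qquad D=\partial_\tau+y-\psi(y).
\end{equation}
Here $M^\tau=\C[\tau]\otimes M$, and a mode $X$ acts on it by $\exp(-\tau\ad y)(X)$.

Let $b=(b_\alpha)_{(m)}$ and $\hat y=[d,b]$. Then $\hat y=y-\psi(y)+y^\Lambda$, where $y^\Lambda$ acts only on $\Lambda$. The operator $y^\Lambda$ is locally nilpotent. Indeed, it adds $\alpha$ to the $T$-weight and a constant to the usual conformal weight, while the $T$-weights of $\Lambda$ in conformal weight $h$ have norm $O(\sqrt h)$.

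Conjugation by $\exp(-\tau y^\Lambda)$ identifies $C(M^\tau)$ with $\C[\tau]\otimes C(M)$. A mode $X$ of $C$ now acts by $\exp(-\tau\ad\hat y)(X)$, and $D$ becomes $\partial_\tau+\hat y$. Since $\hat y$ commutes with $d$, the differential is $1\otimes d$. If $X$ commutes with $d$, then $[\hat y,X]=[d,[b,X]]$ acts by zero on the cohomology, and so does $\hat y$ itself. Hence
$$
H^*_{DS}(M^\tau)\simeq\C[\tau]\otimes H^*_{DS}(M)
$$
as $\ew$-modules, and $D$ induces $\partial_\tau$. This map is surjective with kernel $H^*_{DS}(M)$. The long exact sequence of \eqref{eq:SES} now gives \eqref{eq:shift}.
\end{proof}

\subsection{The description at all levels}

\begin{theorem}\label{thm:main}
For every reductive group $G$ and every level $\kappa$, the functor
$$
\Psi_{s_0}:\Whit_\kappa(\Gr_G)\longrightarrow\ew\Mod^{\JG}
$$
is an equivalence and sends $\nabla_\gamma$ to $\cW_\gamma$. In particular, every object of $\ew\Mod^{\JG}$ is a union of submodules of finite length, and the simple objects are the socles of the $\cW_\gamma$, for $\gamma\in X_*(T)_+$.
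\end{theorem}

\begin{proof}
In view of Corollary \ref{cor:anyf} and Proposition \ref{prop:average}, we only have to show that every object of $\ew\Mod^{\JG}$ is $s_0$-tame. Such an object is a sum of modules $\Psi_s(M)$ with $M\in\mathcal A_s$, for varying $s$. Each $\Psi_s(M)$ is a union of iterated extensions of the $\Psi_s(L^s_\gamma)$. By Proposition \ref{prop:average},
$$
\Psi_s(L^s_\gamma)\subset\Psi_s(\nabla^s_\gamma)\simeq\cW_\gamma\simeq\Psi_{s_0}(\nabla_\gamma),
$$
and the last module is $s_0$-tame. We conclude by Lemma \ref{lem:tame}(3).
\end{proof}

\section{Proof of the fundamental local equivalence}\label{sec:FLE}

\subsection{Clean extensions}

We call $\gamma\in X_*(T)_+$ \emph{clean} if $\Delta_\gamma\to\nabla_\gamma$ is an isomorphism. The positive half of the next proposition is known \cite{FGV,Gai}. The negative half is predicted by the theory of quantum groups at roots of unity; we prove it directly so as to cover all denominators.

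\begin{proposition}\label{prop:clean}
All dominant cocharacters are clean if and only if no $k_i$ lies in $\Q\setminus\Z$.
\end{proposition}

\begin{proof}
The orbit $O_\gamma$ and the module $\cE_\gamma$ are products over the simple factors, so $\gamma$ is clean if and only if each of its factors is. The counterexample below is a multiple of $2\check\rho$, which is a cocharacter of every group. We may therefore assume that $G$ is simple and adjoint, with twisting $\cL^k$.

Translate by $t^{\check\rho}$. Then $K_{s_0}$ becomes $I_u$, and $O_\gamma$ becomes $I_ut^\lambda$ with $\lambda=\gamma+\check\rho$ strictly dominant. We now index objects by $\lambda$. The orbit $I_ut^\lambda$ is open in the $\JG$-orbit $\Gr^\lambda$. Loop rotation normalizes $I_u$ and fixes $\psi$. Up to a sign and to constants that depend only on the component, $T$ acts on the fiber of $\cL$ at $t^\lambda$ with weight $(\lambda|\cdot)$, and loop rotation acts with weight $\frac12(\lambda|\lambda)$.

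\emph{Integral levels.} If $k\in\Z$, tensoring with $\cL^k$ removes the twisting. Cleanness is then the theorem of Frenkel, Gaitsgory and Vilonen \cite{FGV}, in its Iwahori--Whittaker form \cite[\S2.2]{ABBGM}.

\emph{Irrational levels.} The module $\cE_\lambda$ is monodromic for loop rotation, with exponent $\pm\frac k2(\lambda|\lambda)$ up to a constant. This exponent is inherited by $\Delta_\lambda$, by $\nabla_\lambda$ and by their subquotients. If $L_\mu$ is a composition factor of one of them, we get
$$
k\big((\lambda|\lambda)-(\mu|\mu)\big)\in\Q .
$$
Also $\mu\le\lambda$. If $\mu\ne\lambda$, then $(\lambda-\mu|\lambda+\mu)$ is a positive rational number, which is impossible for $k\notin\Q$. So $\lambda$ is clean.

\emph{The other levels.} Let $k\in\Q\setminus\Z$. Choose an even integer $m\ge2$ with $mk\in\Z$ and a long simple root $\alpha$. Put $\lambda=(m+1)\check\rho$ and $\mu=\lambda-\alpha^\vee$. Both are strictly dominant.

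Let $\Sigma$ be the transversal slice to $\Gr^\mu$ in $\overline{\Gr^\lambda}$ at $t^\mu$. By \cite{MOV}, it is a Kleinian surface of type $A_m$, and it coincides with the corresponding slice for the rank one Levi subgroup attached to $\alpha$. In $\mathrm{GL}_2$-coordinates, with $\lambda=(m+1,0)$, its points are represented by the matrices
$$
\begin{pmatrix}\dfrac{t^{m+1}-z^{m+1}}{t-z}&v\\[2mm] w&t-z\end{pmatrix},\qquad vw=-z^{m+1}.
$$
Loop rotation contracts $\Sigma$ to the origin $t^\mu$, and acts on $z,v,w$ with weights $1,1,m$.

Such a point lies in $I_ut^\lambda$ if and only if the image of the matrix at $t=0$ is a line spanned by a vector $(a,1)$. In that case $\psi$ is a nonzero multiple of $a$. Hence
$$
\Sigma^\circ:=\Sigma\cap I_ut^\lambda=\{w\ne0\}\simeq\mathbb G_m\times\mathbb A^1,\qquad a=z^m/w .
$$
Trivialize $\cL$ on $I_ut^\lambda$ by an $I_u$-invariant section. Trivialize it on $\Sigma$ by an eigensection for $T$ and loop rotation, which is possible because $\Sigma$ is contracted to a point. The ratio of the two sections is an invertible function on $\Sigma^\circ$ of $T$-weight $\pm(\alpha^\vee|\cdot)=\pm\alpha$. It is therefore a multiple of $w^{\pm1}$. So the restriction of $\cE_\lambda$ to $\Sigma^\circ$ is the rank one connection
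$$
\cE=w^{\pm k}\exp(c\,z^m/w),\qquad c\ne0 .
$$
Since $mk\in\Z$, it is equivariant for loop rotation.

Suppose that $\lambda$ is clean. The action map $I_u\times\Sigma\to\overline{\Gr^\lambda}$ is smooth, so the extension of $\cE$ from $\Sigma^\circ$ to $\Sigma$ is clean as well. Its $*$-fiber at the origin then vanishes. By the contraction principle \cite{DG}, the $*$-fiber of an equivariant holonomic module at the point to which $\mathbb G_m$ contracts $\Sigma$ is its global de Rham cohomology. Hence $H^*_{dR}(\Sigma^\circ,\cE)=0$.

On the other hand, integrate along $z$. The classes $z^{j-1}\exp(cz^m/w)\,dz$, for $1\le j\le m-1$, form a basis of the relative cohomology, and $w\partial_w$ acts on the $j$-th one by $j/m$. The direct image of $\cE$ to $\mathbb G_m$ is thus, up to a shift, the sum of the connections $w^{\pm k+j/m}$. As $k\in\frac1m\Z\setminus\Z$, one of them is trivial. So $H^*_{dR}(\Sigma^\circ,\cE)\ne0$, a contradiction.
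\end{proof}

\subsection{Representations of the Langlands dual group}

\begin{theorem}\label{thm:FLE}
For a reductive group $G$ and a level $\kappa$, the following are equivalent.
\begin{enumerate}
\item Each $k_i$ is irrational or integral.
\item There is an equivalence $\ew\Mod^{\JG}\simeq\check G\Mod$ sending $\cW_\gamma$ to $V_\gamma$ for every $\gamma\in X_*(T)_+$.
\item The category $\ew\Mod^{\JG}$ is semisimple.
\end{enumerate}
In particular, Simon's conjecture holds for every reductive group.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} we may work in $\Whit_\kappa(\Gr_G)$. Assume (1). By Proposition \ref{prop:clean}, $\Delta_\gamma=L_\gamma=\nabla_\gamma$ for all $\gamma$. The orbits are affine spaces, so adjunction gives
$$
\Ext^1(L_\gamma,L_{\gamma'})=\Ext^1(\Delta_\gamma,\nabla_{\gamma'})=0
$$
for all $\gamma,\gamma'$. Every object is a union of subobjects of finite length, so it is a direct sum of copies of the $\nabla_\gamma$. These are pairwise non-isomorphic and have only scalar endomorphisms. This proves (2), which clearly implies (3).

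If (3) holds, then $\nabla_\gamma$ equals its socle and $\Delta_\gamma$ equals its head. So every $\gamma$ is clean, and (1) follows from Proposition \ref{prop:clean}.
\end{proof}

\subsection{Rational levels}

Let $\kappa_c$ be the critical level and $\check h_i$ the dual Coxeter number of $\Lg_i$. Following \cite{CDR}, we call $\kappa$ \emph{negative} if $\kappa-\kappa_c$ is nondegenerate and no $k_i+\check h_i$ lies in $\Q_{\ge0}$. We call it \emph{good} if each $k_i$ is irrational or has denominator prime to the bad primes of $\Lg_i$. In type $A$ every level is good.

For negative $\kappa$, let $\check\kappa$ be the level for $\check G$ such that $\check\kappa-\check\kappa_c$ and $\kappa-\kappa_c$ are dual forms on the Cartan subalgebras. The main theorem of \cite{CDR} gives, for $\kappa$ negative and good, a $t$-exact equivalence between the twisted Whittaker category of $\Gr_G$ and the Kazhdan--Lusztig category of $\check G$ at level $\check\kappa$. The heart of the former is $\Whit_\kappa(\Gr_G)$.

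\begin{corollary}\label{cor:KL}
Up to equivalence, $\ew\Mod^{\JG}$ depends on $\kappa$ only through the classes of the $k_i$ in $\C/\Z$. If $\kappa$ is good and $\kappa'$ is a negative level with the same classes, then
$$
\ew\Mod^{\JG}\simeq V^{\check\kappa'}(\check\Lg)\Mod^{\mathcal J_\infty\check G}.
$$
\end{corollary}

\begin{proof}
The twisting on each component of $\Gr_G$ involves only the $k_i$, and tensoring with $\cL_i$ shifts $k_i$ by $\pm1$. Apply Theorem \ref{thm:main} and the result just quoted.
\end{proof}

\section{Further perspectives}\label{sec:further}

\subsection{Bad denominators}

Theorems \ref{thm:main} and \ref{thm:FLE} hold at all levels, but the identification with a Kazhdan--Lusztig category in Corollary \ref{cor:KL} requires a good level. We do not prove it at the other rational levels. By Theorem \ref{thm:main}, it is equivalent there to the abelian form of the Gaitsgory--Lurie conjecture. All our equivalences are equivalences of abelian categories, and we make no claim about tensor structures.

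\subsection{Beyond the principal case}

Corollary \ref{cor:anyf} describes $\cW^\kappa_{G,f}\Mod^{\JG}$ geometrically for every $f$. In general no single $s$ suffices: for $f=0$ the $K_s$ are the congruence subgroups, and one recovers all twisted $\mathcal{D}$-modules on $\Gr_G$. It would be interesting to know for which $f$ a single $s$ is enough, and to describe the category in terms of $\check G$ in those cases.

\end{document}
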